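\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[thm]
\newtheorem{ex}{Example}[thm]
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\Area{\operatorname{Area}}
\def\dist{\operatorname{dist}}
\def\scrC{{\mathcal C}}
\def\scrD{{\mathcal D}}
\def\scrE{{\mathcal E}}
\def\scrI{{\mathcal I}}
\def\scrK{{\mathcal K}}
\def\scrM{{\mathcal M}}

\begin{document}

\title{Total leaks in staircase billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every horizontal stretching of a non-compact staircase domain of finite area has a sequence of Dirichlet eigenfunctions whose entire mass escapes to infinity. Nothing is assumed about level clustering or about the sizes of the steps. If the steps are long enough, there are no exceptional stretchings. We also show that bouncing ball modes are approximated in norm by individual eigenfunctions. The main tool is an orthogonality relation between eigenfunctions of differently stretched domains.
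\end{abstract}

\maketitle

\section{Introduction}

Let $\scrD\subset\RR^2$ be an open set of finite area. The eigenvalues $\lambda_j$ of its Dirichlet Laplacian obey Weyl's law \cite{Roz},
\begin{equation}\label{weyl}
\#\{j:\lambda_j<\lambda\}\sim\frac{\Area(\scrD)}{4\pi}\,\lambda .
\end{equation}
Given an orthonormal basis of eigenfunctions $\varphi_j$, put $d\nu_j=|\varphi_j|^2dx\,dy$. In a compact ergodic billiard the $\nu_j$ equidistribute along a subsequence of full density \cite{GL,ZZ}, and the problem of quantum unique ergodicity is to decide whether there are exceptions. In an unbounded domain an exceptional subsequence may disappear altogether. We say that $\scrD$ {\em leaks} if every orthonormal basis of eigenfunctions has a subsequence along which
\begin{equation}
\nu_j(\scrK)\to0\qquad\text{for every bounded set $\scrK$.}
\end{equation}

Marklof \cite{Mar} studied this phenomenon for staircase domains
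\begin{equation}\label{dom}
\scrD=\operatorname{int}\{(x,y):x>0,\ 0<y<f(x)\},
\end{equation}
which consist of a bounded head followed by rectangular steps of lengths $\ell_i$ and heights $\delta_i\to0$. With
\begin{equation}
\mu_i=\pi^2/\delta_i^2,\qquad \xi_i=\pi^2/\ell_i^2,
\end{equation}
his main theorem provides quasimodes in the $i$th step with quasi-eigenvalues $n^2\mu_i+m^2\xi_i$ and discrepancy $O(m\xi_i)$. He deduced that a sequence of eigenfunctions loses a positive fraction of its mass, {\em if} the number of eigenvalues in the corresponding spectral windows stays bounded. He left this hypothesis open, even for generic steps.

We dispense with the hypothesis and show that all of the mass is lost. Consider the stretched domains
\begin{equation}
\scrD_t=\{(tx,y):(x,y)\in\scrD\},\qquad t>0,
\end{equation}
which have the same $\mu_i$ as $\scrD$. Our main result (Theorem \ref{thm1} in Section \ref{secLeaky}) is that for {\em every} staircase, $\scrD_t$ leaks for almost every $t$. For Marklof's example $\delta_i=i^{-(1+\sigma)}$, $\ell_i=i^\rho$, where we now allow $-1\le\rho<\sigma$, Theorems \ref{thm1} and \ref{thm2} say that the set of $t$ for which $\scrD_t$ does not leak
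\begin{itemize}
\item[$\Box$] has Lebesgue measure zero in all cases;
\item[$\Box$] has Hausdorff dimension at most $(1+\sigma)/(1+\sigma+\rho)$ if $\rho>0$;
\item[$\Box$] is empty if $\rho>(1+\sigma)/2$.
\end{itemize}
We do not know whether this set is empty for every staircase. Theorem \ref{thm3} in Section \ref{secModes} shows moreover that, under an irrationality condition on the heights, the separated modes of a step are close in norm to single eigenfunctions.

The idea of varying a parameter is due to Hassell \cite{Has}, who disproved quantum unique ergodicity for almost every stadium; see also \cite{LL}. The work closest to ours is that of Li and Zworski \cite{LZ}. They use the same horizontal stretching, and prove that almost every elliptical stadium has eigenfunctions concentrating in its rectangular part. Our Lemma \ref{conc} is the counterpart of their quasimode theorem, with a different proof. Both \cite{Has} and \cite{LZ} exploit the speed of the eigenvalues, and \cite{LZ} obtains eigenfunctions with $\lambda_j^{-1}\|\partial_x\varphi_j\|^2\to0$. In a staircase this is not enough, since such eigenfunctions might all live in the first step. The new ingredient is Proposition \ref{key}, which bounds the averaged mass in a bounded region for arbitrarily short spectral windows. It is an estimate of Wegner type, and the method is a form of spectral averaging; cf.\ \cite{Weg,CH} for random operators. For escape of mass on hyperbolic surfaces see \cite{CLT}.

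\section{Stretching}

Let $\scrD\subset\{x>0\}$ be open and of finite area. The Dirichlet Laplacian of $\scrD_t$ is unitarily equivalent to
\[
H_s=-s\,\partial_x^2-\partial_y^2,\qquad s=t^{-2},
\]
on the fixed domain $\scrD$. Our class of domains will be invariant under stretching, so it suffices to treat $s\in[1,2]$. Functions are real and are extended by zero outside $\scrD$. We write $\|\cdot\|_{\scrK}$ for the norm of $L^2(\scrK)$, and $\|\cdot\|_R$ if $\scrK=\{x<R\}$. The eigenvalue equation for $u\in H^1_0(\scrD)$ reads
\begin{equation}\label{weak}
s\langle \partial_xu,\partial_xv\rangle+\langle \partial_yu,\partial_yv\rangle=\lambda\langle u,v\rangle\qquad(v\in H_0^1(\scrD)).
\end{equation}
By \cite[Ch.~VII, \S\S3.5, 4]{Kato} there is an orthonormal basis of eigenfunctions $\varphi_j(s)$ which, with their eigenvalues $\lambda_j(s)$, depend analytically on $s$. We use this labelling in the proofs. Sums such as $\sum_{\lambda_j\in J}\|\varphi_j\|_R^2$ are traces, and do not depend on the basis.

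Differentiating \eqref{weak} gives
\begin{equation}\label{FH}
\langle\partial_x\varphi_j,\partial_x\varphi_l\rangle=\lambda_j'\,\delta_{jl}\qquad\text{whenever $\lambda_j(s)=\lambda_l(s)$.}
\end{equation}
In particular $\lambda_j'>0$. Fix a level $\lambda>0$, and let $\scrC(\lambda)$ be the set of $j$ such that $\lambda_j(s_j)=\lambda$ for some (unique) $s_j\in[1,2]$. For $j\in\scrC(\lambda)$ put
\[
u_j=\varphi_j(s_j)/\|\partial_x\varphi_j(s_j)\| .
\]

\begin{lem}\label{cross}
{\rm(i)} The functions $\partial_xu_j$, $j\in\scrC(\lambda)$, are orthonormal.

{\rm(ii)} For a Borel set $\Omega\subset[1,2]\times\RR_+$ and a continuous quadratic form $Q\ge0$ on $H_0^1(\scrD)$,
\begin{equation}\label{cov}
\int_1^2\sum_{j:\,(s,\lambda_j(s))\in\Omega}Q(\varphi_j(s))\,ds=\int_0^\infty\sum_{j\in\scrC(\lambda):\,(s_j,\lambda)\in\Omega}Q(u_j)\,d\lambda .
\end{equation}

{\rm(iii)} As $\lambda\to\infty$, uniformly over intervals $I\subset[1,2]$,\footnote{We write $A\ll B$ for $A\le CB$, and $A\asymp B$ if also $B\ll A$. Constants may depend on $\scrD$; further dependence is shown by subscripts or is stated.}
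\begin{equation}\label{count}
\#\{j\in\scrC(\lambda):s_j\in I\}\ll(|I|+o(1))\lambda .
\end{equation}
\end{lem}

\begin{proof}
Subtracting the equations \eqref{weak} for $u_j$ and $u_l$ gives $(s_j-s_l)\langle\partial_xu_j,\partial_xu_l\rangle=0$. If $s_j=s_l$, use \eqref{FH}. This proves (i), and (ii) is the substitution $\lambda=\lambda_j(s)$ in each term. For $I=[s',s'']$ the number in (iii) is $\#\{j:\lambda_j(s')\le\lambda\}-\#\{j:\lambda_j(s'')<\lambda\}$. By \eqref{weyl} the counting function of $H_s$ is asymptotic to $\Area(\scrD)\lambda/(4\pi\sqrt s)$, and by monotonicity this is uniform in $s$.
\end{proof}

Bessel's inequality now gives
\begin{equation}\label{B1}
\sum_{j\in\scrC(\lambda)}\langle\partial_xu_j,G\rangle^2\le\|G\|^2 .
\end{equation}
If $g$ is supported in $0\le x\le R$, then $\langle u,g\rangle=\langle\partial_xu,G\rangle$, where $G(x,y)=\int_x^Rg(x',y)\,dx'$ for $0<x<R$ and $G=0$ elsewhere. Hence
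\begin{equation}\label{B2}
\sum_{j\in\scrC(\lambda)}\langle u_j,g\rangle^2\le\int_0^R\!\!\int\bigg(\int_x^Rg(x',y)\,dx'\bigg)^2dy\,dx .
\end{equation}
We also note the Poincar\'e inequality $\|u\|_R\le R\|\partial_xu\|$.

\section{Leaky domains}\label{secLeaky}

A {\em staircase} is a domain \eqref{dom} with $f$ positive and bounded, and $f=\delta_i$ on $[a_i,a_{i+1})$, where
\[
0<a_1<a_2<\dots\to\infty,\qquad \delta_1>\delta_2>\dots,\qquad\sum_i\ell_i\delta_i<\infty,
\]
and $\ell_i=a_{i+1}-a_i$. The head is required to be regular in the following sense.
\begin{itemize}
\item[(H)] Points $0=x_0<\dots<x_r=a_1$ divide $(0,a_1)$ into open intervals, on each of which $f$ is either constant, or $C^1$ with $f'\ne0$. We have $\inf_{[x,a_1]}f>0$ for every $x\in(0,a_1)$. If $f(0+)=0$, then $f'\ge cf$ near $0$ for some $c>0$.
\end{itemize}
This covers the leaky Sinai, Bunimovich and polygonal billiards of \cite[Figs.~1--3]{Mar}. We call the steps, and the rectangles under the constant pieces of the head, {\em flat pieces}. The remaining part of the head is the {\em sloped part} $S$.

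\begin{thm}\label{thm1}
Let $\scrD$ be any staircase. Then
\begin{itemize}
\item[(i)] $\scrD_t$ leaks for almost every $t>0$;
\item[(ii)] for every $R$ and every Borel set $\scrE\subset\RR$,
\begin{equation}\label{wegner}
\int_1^2\sum_{\lambda_j(s)\in\scrE}\|\varphi_j(s)\|_R^2\,ds\ll_R|\scrE| .
\end{equation}
\end{itemize}
\end{thm}

\begin{remark}
Part (i) includes bounded $\ell_i$, and even $\ell_i\to0$. In these cases the quasimodes of \cite{Mar} are not accurate on the scale of the mean level spacing.
\end{remark}

\begin{remark}\label{remwin}
Suppose $\sum\xi_i<\infty$, the sum being over some infinite set of $i$. The quasimode with $m=n=1$ shows that each window $\mu_i+[-C\xi_i,C\xi_i]$ contains an eigenvalue, where $C$ is locally uniform in $t$. Apply (ii) to the union of these windows. For almost every $t$, {\em all} eigenfunctions with eigenvalues in the windows satisfy $\nu_j(\scrK)\to0$ for bounded $\scrK$, however many of them there are.
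\end{remark}

\begin{ex}
For $\delta_i=i^{-(1+\sigma)}$, $\ell_i=i^\rho$ and almost every $t$, the first of the two alternatives in \cite[\S1]{Mar} therefore holds, with total loss of mass. It holds along all $i$ if $\rho>1/2$, and along a subsequence for any $\rho>0$.
\end{ex}

\section{Mass in bounded regions}

In this section $k=\sqrt\lambda$, $0<\epsilon\le1/2$, and $A$ is an arbitrary subset of $\scrC(\lambda)$. The {\em thresholds} of a flat piece $F$ of height $d$ are the numbers $(\pi n/d)^2$, $n\in\NN$. Let $\Delta_F=\Delta_F(\lambda)$ be the distance from $\lambda$ to this set.

\begin{prop}\label{key}
Let $R=a_N$ with $N\ge2$, and let $\Delta(\lambda)$ be the minimum of $\Delta_F(\lambda)$ over the flat pieces in $\{x<R\}$. For $\lambda\ge\lambda_0(R,\epsilon)$,
\begin{align}
\sum_{j\in A}\|u_j\|_R^2&\le\frac{C_R}{\sqrt{1+\Delta(\lambda)}}+\epsilon+C_{R,\epsilon}\frac{\#A}{\lambda},\label{key1}\\
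\sum_{j\in A}\|u_j\|_S^2&\le\epsilon+C_{\epsilon}\frac{\#A}{\lambda}.\label{key2}
\end{align}
\end{prop}

The proof uses three lemmas. We begin with the flat pieces.

\begin{lem}\label{flat}
Let $F=X\times(0,d)$ be a flat piece with $|X|=\ell$ and $\Delta_F\ell^2\ge2$. Then, with an absolute constant,
\[
\sum_{j\in A}\|u_j\|_F^2\ll\frac{\ell}{\sqrt{\Delta_F}}\,1_{\{kd\ge1\}}+\epsilon\ell d+\frac1{\epsilon^2\lambda}\sum_{j\in A}\|\partial_xu_j\|_F^2 .
\]
The same holds if one transverse mode is removed from each $u_j|_F$ and its threshold is ignored in the definition of $\Delta_F$.
\end{lem}

\begin{proof}
Write $u_j=\sum_nv_{j,n}(x)e_n(y)$ on $F$, with $e_n=\sqrt{2/d}\,\sin(\pi ny/d)$, and put $E_n=|\lambda-(\pi n/d)^2|$. Then $v=v_{j,n}$ solves $s_jv''=\pm E_nv$. For solutions of $v''=\pm v$ on an interval of length between $1$ and $2$, the norms $\|v\|$ and $\|v'\|$ are uniformly equivalent. Scaling and subdividing, we obtain
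\[
\|v'\|^2\asymp E_n\|v\|^2,\qquad\|v''\|^2\ll E_n\|v'\|^2 .
\]
So the modes with $E_n>\epsilon^2\lambda$ contribute the last term of the lemma. If $kd<1$, all modes are of this kind.

Expand $v'$ in the cosine basis of $L^2(X)$. By the second inequality, half of $\|v'\|^2$ is carried by the frequencies below $C\sqrt{E_n}$, and there are $O(\ell\sqrt{E_n})$ of these. Hence \eqref{B1} gives $\sum_j\|v_{j,n}'\|^2\ll\ell\sqrt{E_n}$, that is, $\sum_j\|v_{j,n}\|^2\ll\ell/\sqrt{E_n}$. We sum this over the $n$ with $E_n\le\epsilon^2\lambda$. The nearest threshold on each side of $\lambda$ contributes $O(\ell/\sqrt{\Delta_F})$. Since $E_n\ge k|k-\pi n/d|$, the others contribute
\[
\ll\ell\sum_{1\le q\le\epsilon^2kd}(kq/d)^{-1/2}\ll\epsilon\ell d .\qedhere
\]
\end{proof}

The next estimate does not use the upper boundary.

\begin{lem}\label{box}
Let $B=X\times(0,d)\subset\scrD\cap\{x<R\}$. For $\lambda\ge\lambda_0(X,\epsilon)$, with an absolute constant,
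\[
\sum_{j\in A}\|u_j\|_B^2\ll R|X|+\epsilon(R+d^2|X|)+\frac{\#A}{\epsilon^2\lambda}.
\]
\end{lem}

\begin{proof}
Let $g_p$ be the orthonormal sine basis of $L^2(X)$, indexed by the frequency $p\in\pi\NN/|X|$, and put $P=\epsilon k$. For $v\in H^1(X)$ and large $P|X|$, integration by parts gives
\[
\sum_{p>P}\langle v,g_p\rangle^2\ll P^{-2}\|v'\|^2+P^{-1}\sup|v|^2 .
\]
As $\sup|v|^2\le|X|^{-1}\|v\|^2+2\|v\|\|v'\|$, it follows that
\[
\|v\|^2\le2\sum_{p\le P}\langle v,g_p\rangle^2+CP^{-2}\|v'\|^2 .
\]
We apply this to $u_j(\cdot,y)$. The second term gives the last term of the lemma, and it remains to bound $\sum_{p\le P}\sum_j\|v_{j,p}\|^2$, where $v_{j,p}(y)=\int_Xu_jg_p\,dx$.

By \eqref{weak}, on $(0,d)$ we have
\[
v_{j,p}''+k^2v_{j,p}=r_{j,p}:=s_j\int_X\partial_xu_j\,g_p'\,dx .
\]
For any $h\in L^2(0,d)$, \eqref{B2} and \eqref{B1} yield
\begin{equation}\label{two}
\sum_j\langle v_{j,p},h\rangle^2\ll\frac{R\|h\|^2}{|X|p^2},\qquad\sum_j\langle r_{j,p},h\rangle^2\le4p^2\|h\|^2 .
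\end{equation}
Cut $(0,d)$ into $M$ equal intervals. On each of them, with left endpoint $y_0$, the function $v_{j,p}$ is a combination of $\cos ky$ and $\sin ky$ plus the remainder
\[
k^{-1}\int_{y_0}^y\sin k(y-y')\,r_{j,p}(y')\,dy' .
\]
By the second bound in \eqref{two}, the squares of the remainders at any point $y$ sum to at most $4p^2d/(Mk^2)$. The piecewise trigonometric functions form a space of dimension $2M$, and we apply the first bound to an orthonormal basis of this space. With $M=\lceil p^2/k\rceil$ we get
\[
\sum_j\|v_{j,p}\|^2\ll\frac{MR}{|X|p^2}+\frac{p^2d^2}{Mk^2}\ll\frac{R}{|X|p^2}+\frac{R/|X|+d^2}{k}.
\]
Summation over $p\le\epsilon k$ completes the proof.
\end{proof}

The sloped part is controlled by a Rellich-type inequality. Put $X_l=\{x>0:|x-x_l|<\epsilon\}$, leaving out $l=0$ if $f(0+)=0$. By (H) there is a $d>0$ such that $B_l=X_l\times(0,d)\subset\scrD$ for all small $\epsilon$.

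\begin{lem}\label{slope}
There is a constant $C$ such that, for all small $\epsilon$, every eigenfunction $u$ of $H_s$ with $s\in[1,2]$ and $\lambda\ge1$ satisfies
\[
\|u\|_S^2\le C\sum_l\|u\|_{B_l}^2+\epsilon\|u\|_{a_2}^2+C_\epsilon\lambda^{-1}\|u_x\|^2 .
\]
\end{lem}

\begin{proof}
Taking $v=\chi u$ in \eqref{weak}, with $\chi$ smooth, gives
\begin{equation}\label{energy}
\int\chi\,(su_x^2+u_y^2-\lambda u^2)=\frac12\int(s\chi_{xx}+\chi_{yy})u^2 .
\end{equation}
In particular $\|\nabla u\|_{R'}\ll_{R'}k\|u\|_{a_2}$ for $R'<a_2$.

Let $V=(V_1(x),V_2(x,y))$ be a smooth vector field, vanishing for $x\geq R'$, whose flow $\Phi_\tau$ maps $\scrD$ into itself for $\tau\ge0$. Then $u_\tau=u\circ\Phi_\tau^{-1}\in H_0^1(\scrD)$. For $E(v)=\int(sv_x^2+v_y^2-\lambda v^2)$, equation \eqref{weak} gives $E(u)=0$ and
\[
E(u_\tau)=E(u_\tau-u)\ge-\lambda\|u_\tau-u\|^2=O(\tau^2).
\]
So the derivative of $E(u_\tau)$ at $\tau=0$ is non-negative. After a change of variables this says that
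\[
2\int\big(su_x\,\partial_xV\cdot\nabla u+\partial_yV_2\,u_y^2\big)\le\int\operatorname{div}V\,(su_x^2+u_y^2-\lambda u^2).
\]
By \eqref{energy} and the Poincar\'e inequality,
\begin{equation}\label{rellich}
\int\partial_yV_2\,u_y^2\ll_V\Theta:=k\|u_x\|\|u\|_{a_2}+\|u_x\|^2 .
\end{equation}

Choose smooth functions $b(x),c(x)$ with values in $[0,1]$ and $b+c\ge1$ on $S$. On $x>0$, the function $b$ is to be supported in $\bigcup X_l$. The function $c=\sum c_l$ is to have one term for each sloped interval, compactly supported in that interval, except that the support may reach $x=0$ if $f(0+)=0$. By (H) there are constants $M_l$ with $M_lf'\ge f$ on the support of $c_l$. The field $V=c_l(x)(M_l,y)$ is admissible, because $y/f(x)$ does not increase along its flow. So is $V=(0,b(x)w(y))$, where $w$ is a fixed smooth function with $w(0)=0$, $w\le0$ on $[0,\sup f]$, and $w'=1$ for $y\ge d/2$. Adding the inequalities \eqref{rellich} for these fields gives
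\[
\int(b+c)u_y^2\le C\int b\,\zeta\,u_y^2+C_\epsilon\Theta ,
\]
where $0\le\zeta(y)\le1$ is a cutoff equal to $1$ for $y\le d/2$ and to $0$ for $y\ge d$, and $C=1+\sup|w'|$. Now apply \eqref{energy} with $\chi=b+c$ and with $\chi=b\zeta$. The result is
\[
\lambda\|u\|_S^2\le C\lambda\sum_l\|u\|_{B_l}^2+C_\epsilon\Theta,
\]
and the lemma follows from the inequality of the means.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We have $\|u\|_R^2=\|u\|_S^2+\sum_F\|u\|_F^2$. Insert Lemma \ref{slope}, absorb the term $\epsilon\|u\|^2_{a_2}$, and sum over $j\in A$. By Lemma \ref{box} the boxes $B_l$ contribute $O_R(\epsilon+\epsilon^{-2}\#A/\lambda)$. To a flat piece we apply Lemma \ref{flat} if $\Delta_F\ell^2\ge2$. Otherwise $\Delta(\lambda)\ll_R1$, and we apply Lemma \ref{box}. This gives \eqref{key1}, after renaming $\epsilon$.

Since $\#\scrC(\lambda)\ll\lambda$ by \eqref{count}, we conclude that
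\begin{equation}\label{bounded}
\sum_{j\in\scrC(\lambda)}\|u_j\|_R^2\ll_R1 .
\end{equation}
For bounded $\lambda$ this follows from the Poincar\'e inequality. Lemmas \ref{box} and \ref{slope} together with \eqref{bounded} give \eqref{key2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Part (ii) follows from \eqref{cov} and \eqref{bounded}. For (i) we need to locate eigenvalues more precisely than the quasimodes of \cite{Mar} allow. Let
\begin{equation}\label{psi}
\psi_{i,m,n}=\frac2{\sqrt{\ell_i\delta_i}}\sin\frac{\pi m(x-a_i)}{\ell_i}\,\sin\frac{\pi ny}{\delta_i}
\end{equation}
on the $i$th step, and zero elsewhere. These functions are orthonormal. For $\kappa>0$ define
\[
L_a(u)=\int u(a,y)\sin\kappa y\,dy .
\]
We call an endpoint $a$ of a step {\em proper} if $f$ jumps at $a$, or if $a$ is also an endpoint of a sloped interval. Both endpoints are proper when $i\ge2$.

\begin{lem}\label{edge}
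If $a$ is proper and $T$ is fixed, then $\sum_{j\in\scrC(\lambda)}L_a(u_j)^2\to0$ as $\kappa\to\infty$, uniformly for $|\lambda-\kappa^2|\le T$.
\end{lem}

\begin{proof}
Suppose that a bounded interval $Z$ contains a point $z$ of continuity of $f$, and a subinterval $X$ on which $f\ge f(z)+\gamma$, where $0<\gamma\le1$. Take a cutoff $\zeta(y)$ equal to $1$ below $f(z)+\gamma/3$ and to $0$ above $f(z)+2\gamma/3$, with $\zeta'\ll1/\gamma$. Put
\[
w=-\zeta(y)\frac{y\cos\kappa y}{2\kappa},\qquad h=w''+\kappa^2w=(\zeta+y\zeta')\sin\kappa y+O_\gamma(\kappa^{-1}).
\]
Then $h=\sin\kappa y$ on $(0,f(z))$, and $\|h\|^2\ll1/\gamma$ for large $\kappa$. Let $g\in C_0^\infty(X)$ be non-negative with integral $1$. Since $u(z,y)=0$ for $y>f(z)$,
\[
L_z(u)=\int u(z,y)h(y)\,dy=\langle\partial_xu,G\rangle+\langle u,gh\rangle,
\]
where $G=P(x)h(y)$ with $|P|\le1$ and $P$ supported in $Z$. Taking $v=gw$ in \eqref{weak} gives
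\[
\langle u_j,gh\rangle=s_j\langle\partial_xu_j,g'w\rangle-(\lambda-\kappa^2)\langle u_j,gw\rangle .
\]
As $w=O(1/\kappa)$, we deduce from \eqref{B1} and \eqref{B2} that
\begin{equation}\label{LG}
\sum_j\big(L_z(u_j)-\langle\partial_xu_j,G\rangle\big)^2\to0,\qquad\|G\|^2\ll|Z|/\gamma .
\end{equation}
Also, by \eqref{B1}, $\sum_j(L_a(u_j)-L_z(u_j))^2\ll|a-z|$.

Let $b>0$ be small. If $f$ jumps at $a$, we may take $Z=(a-b,a+b)$ with $\gamma$ independent of $b$, and so $\limsup\sum_jL_a(u_j)^2\ll b$. Otherwise there is a compact interval within distance $b$ of $a$ on which $|f'|\ge c>0$. Cut it into $M$ equal parts $Z_l$, and apply \eqref{LG} to each, with $\gamma=c|Z_l|/2$. The resulting $G_l$ have disjoint supports, so $\|M^{-1}\sum G_l\|^2\ll1/(cM)$. Comparing $L_a$ with $M^{-1}\sum L_{z_l}$, we find $\limsup\sum_jL_a(u_j)^2\ll b+1/(cM)$. Now let $M\to\infty$ and then $b\to0$.
\end{proof}

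\begin{lem}\label{conc}
Fix $m$, $\eta>0$ and a step $i$ with proper endpoints. As $n\to\infty$,
\[
\int_1^2\sum_{|\lambda_j(s)-n^2\mu_i-sm^2\xi_i|>\eta}\langle\varphi_j(s),\psi_{i,m,n}\rangle^2\,ds\to0 .
\]
\end{lem}

\begin{proof}
Put $\kappa=\pi n/\delta_i$ and $\psi=\psi_{i,m,n}$. Taking $v=\psi$ in \eqref{weak} and integrating by parts over the step, we get
\[
|\lambda_j-\kappa^2-sm^2\xi_i|\,|\langle\varphi_j,\psi\rangle|\ll_{i,m}|L_{a_i}(\varphi_j)|+|L_{a_{i+1}}(\varphi_j)| .
\]
By \eqref{cov} and Lemma \ref{edge}, the terms with $|\lambda_j-\kappa^2|\le T$ contribute $o(1)$ for any fixed $T$. Given $\epsilon>0$, choose $\chi\in C_0^\infty(a_i,a_{i+1})$ with $\|\psi-\chi\psi\|\le\epsilon$. Then $\|(H_s-\kappa^2)\chi\psi\|\le C_\epsilon$ uniformly in $n$ and $s$. The terms with $|\lambda_j-\kappa^2|>T$ thus contribute at most $(\epsilon+C_\epsilon/T)^2$, which is as small as we please.
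\end{proof}

We now prove (i). Fix $R=a_N$ with $N\ge2$, and $0<\epsilon<1$. Let $d_1,\dots,d_q$ be the heights of the flat pieces in $\{x<R\}$. We choose a finite set $\scrI$ of steps $i\ge N$, with mutually commensurable heights, as follows.
\begin{itemize}
\item[(a)] If some $\delta_i$ with $i\ge N$ is incommensurable with every $d_l$, let $\scrI=\{i\}$.
\item[(b)] Otherwise the $\delta_i$, $i\ge N$, fall into finitely many commensurability classes. Since $\sum\ell_i=\infty$, we can choose $\scrI$ within one class so that $\sum_{i\in\scrI}\ell_i\ge16\pi C_R/\epsilon^2$, with $C_R$ as in \eqref{key1}.
\end{itemize}
Put $\Xi=\max(1,\max_{\scrI}\xi_i)$ and $\scrM=\{(i,m):i\in\scrI,\ m^2\xi_i\le\Xi\}$. Then
\begin{equation}\label{M}
\#\scrM\ge\frac{\sqrt\Xi}{2\pi}\sum_{i\in\scrI}\ell_i .
\end{equation}

Choose $\kappa_0>0$ such that $\kappa_0\delta_i\in\pi\NN$ for $i\in\scrI$, and $\kappa_0d_l\in\pi\NN$ for each $d_l$ commensurable with these heights. For the other $d_l$ the number $\kappa_0d_l/\pi$ is irrational. By equidistribution there is a sequence of multiples $\kappa\to\infty$ of $\kappa_0$ along which $\dist(\kappa d_l,\pi\ZZ)$ is bounded below for all these other $d_l$. For large $\kappa$ in this sequence and $0\le E\le3\Xi$, we then have $\Delta(\kappa^2+E)\ge E$. In case (a) we even have $\Delta(\kappa^2+E)\gg\kappa$.

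For $0<\eta\le\min(1,\min_{\scrI}\xi_i)$ consider the moving windows
\[
W_s=\bigcup_{(i,m)\in\scrM}\{\lambda:|\lambda-\kappa^2-sm^2\xi_i|\le\eta\}\subset[\kappa^2,\kappa^2+3\Xi].
\]
Let $n(s)$ be the number of eigenvalues of $H_s$ in $W_s$, and put
\[
T(s)=\sum_{\lambda_j(s)\in W_s}\|\varphi_j(s)\|_R^2 .
\]
The functions $\psi_{i,m,\kappa\delta_i/\pi}$, $(i,m)\in\scrM$, are orthonormal. So $n(s)$ is at least the sum of the squared norms of their spectral projections to $W_s$. As $n(s)$ is an integer, Lemma \ref{conc} shows that $n(s)\ge\#\scrM$ outside a set of $s$ of measure $o(1)$ as $\kappa\to\infty$.

For fixed $\lambda$, the set $\{s:\lambda\in W_s\}$ is a union of at most $\#\scrM$ intervals of length $O_{\scrM}(\eta)$. By \eqref{count}, the set $A=\{j\in\scrC(\lambda):\lambda\in W_{s_j}\}$ satisfies $\#A/\lambda\ll_\scrM\eta+o(1)$. Hence \eqref{cov} and \eqref{key1}, the latter with $\epsilon'$ in place of $\epsilon$, give
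\[
\int_1^2T(s)\,ds\le\int_0^{3\Xi}\frac{C_R\,dE}{\sqrt{1+\Delta(\kappa^2+E)}}+3\Xi\epsilon'+C_{R,\epsilon',\scrM}(\eta+o(1)).
\]
In case (a) the integral on the right tends to zero. In case (b) it is at most $4C_R\sqrt\Xi\le\epsilon^2\#\scrM/2$, by \eqref{M}. Choosing first $\epsilon'$ small, then $\eta$ small, and then $\kappa\ge N$ large, we obtain $\int T\,ds\le\epsilon^2\#\scrM$. Outside a set of $s$ of measure $2\epsilon$ we therefore have
\[
T(s)\le\epsilon\,\#\scrM\le\epsilon\, n(s).
\]
For such $s$, every orthonormal eigenbasis of $H_s$ contains a function $\varphi$ with eigenvalue at least $N^2$ and $\|\varphi\|^2_{a_N}\le\epsilon$. Take $\epsilon=2^{-N}$. The Borel--Cantelli lemma concludes the proof.

\section{The exceptional set}

When the steps are long, Theorem \ref{thm1} can be sharpened. Put
\[
\beta=\limsup_{i\to\infty}\frac{\log\ell_i}{\log(1/\delta_i)} .
\]

\begin{thm}\label{thm2}
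Let $\scrD$ be a staircase.
\begin{itemize}
\item[(i)] If $\beta>0$, the set of $t$ for which $\scrD_t$ does not leak has Hausdorff dimension at most $1/(1+\beta)$.
\item[(ii)] If $\limsup\ell_i^2\delta_i/\log(1/\delta_i)=\infty$, in particular if $\beta>1/2$, then $\scrD_t$ leaks for every $t$. More precisely, suppose that
\[
\sqrt{\mu_i}\log\mu_i\le\Xi_i=o(\ell_i^2)
\]
along a sequence of $i$. Then $\scrD$ has $\gg\ell_i\sqrt{\Xi_i}$ eigenvalues in $[\mu_i-\Xi_i,\mu_i+\Xi_i]$, and the mean of $\nu_j(\{x<R\})$ over these is $O_R(\sqrt{\Xi_i}/\ell_i)$.
\end{itemize}
\end{thm}

\begin{remark}
The hypothesis of (ii) holds as soon as $\xi_i\ll\mu_i^{-\theta}$ for some $\theta>1/2$. In the terminology of \cite{Mar}, these are the domains where his construction gives quasimodes of order greater than one. For them the clustering hypothesis can simply be dropped.
\end{remark}

\begin{ex}
Let $\delta_i=i^{-(1+\sigma)}$ and $\ell_i=i^\rho$ with $(1+\sigma)/2<\rho<\sigma$, and take $\Xi_i=\ell_i^2/\log i$. Then for every $t$ there is a leaking sequence with at least $\lambda^{\rho/(1+\sigma)-o(1)}$ eigenvalues below $\lambda$. The exponent can be arbitrarily close to the exponent $1$ in Weyl's law.
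\end{ex}

\section{Proof of Theorem \ref{thm2}}

(i) Let $J_i=\mu_i+[-C\xi_i,C\xi_i]$ be the windows of Remark \ref{remwin}, and restrict $i$ to a sequence realizing the upper limit $\beta$. If the domain corresponding to $s$ does not leak, there are $R$, $\epsilon>0$ and $i_0$ with the following property: for every $i\ge i_0$, $H_s$ has a normalized eigenfunction $\varphi$ with eigenvalue $\lambda\in J_i$ and $\|\varphi\|_R^2\ge\epsilon$. Countably many triples $(R,\epsilon,i_0)$ suffice. So it is enough to bound the dimension of the set $Z$ of $s\in[1,2]$ belonging to one triple.

Let $s\in Z$ and $s'\in[1,2]$, and expand $\varphi=\sum c_j\varphi_j(s')$. By \eqref{weak},
\[
(\lambda_j(s')-\lambda)c_j=(s'-s)\langle\partial_x\varphi,\partial_x\varphi_j(s')\rangle .
\]
The functions $\varphi_j(s')/\sqrt{\lambda_j(s')}$ are orthonormal for the quadratic form of $H_{s'}$, and $\|\partial_x\varphi\|^2\le\lambda$. Hence
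\[
\sum_jc_j^2\,\frac{(\lambda_j(s')-\lambda)^2}{\lambda_j(s')}\le|s'-s|^2\lambda .
\]
For large $i$, the $c_j^2$ with $|\lambda_j(s')-\lambda|>\xi_i$ therefore sum to at most $2|s'-s|^2\lambda^2/\xi_i^2$. This is below $\epsilon/4$ if $|s'-s|\le c\,\xi_i/\mu_i$, with $c=c(\epsilon)$ small. In that case the projection of $\varphi$ to the remaining eigenfunctions has mass at least $\epsilon/4$ in $\{x<R\}$, and so
\[
\sum_{|\lambda_j(s')-\mu_i|\le(C+1)\xi_i}\|\varphi_j(s')\|_R^2\ge\epsilon/4 .
\]
By \eqref{wegner}, the $c\,\xi_i/\mu_i$-neighbourhood of $Z$ in $[1,2]$ has measure $O_{R,\epsilon}(\xi_i)$. Thus $Z$ is covered by $O_{R,\epsilon}(\mu_i)$ intervals of length $\xi_i/\mu_i$. Since $\log\mu_i/\log(\mu_i/\xi_i)\to1/(1+\beta)$, this proves (i).

(ii) The hypothesis is invariant under stretching, so we take $t=1$. Put $k=\sqrt{\mu_i}$ and $\Xi=\Xi_i$. Since $\ell_i\delta_i\to0$, we have $\Xi=o(k^2)$.

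Cut the $i$th step into $M$ rectangles of length $\ell_i/M$. In each place a function $\chi(x)\sin(\pi y/\delta_i)$, where $\chi$ is a rescaled copy of a fixed bump function. The supports are disjoint, so $\|(H_1-\mu_i)v\|\le C(M/\ell_i)^2\|v\|$ on the span of these functions. Taking $M=\lfloor\ell_i\sqrt{\Xi/C}\rfloor$, we see that there are at least $M$ eigenvalues with $|\lambda_j-\mu_i|\le\Xi$.

It remains to prove that
\begin{equation}\label{local}
\sum_{|\lambda_j-\mu_i|\le\Xi}\|\varphi_j\|_R^2\ll_R\Xi .
\end{equation}
Take a Schwartz function $g\ge0$ with $g\ge1$ on $[-1,1]$ and $\widehat g$ supported in $[-1,1]$. Put $h=\Xi/k\ge1$ and
\[
G(\tau)=g\Big(\frac{\tau-k}h\Big)+g\Big(\frac{-\tau-k}h\Big).
\]
The left side of \eqref{local} is at most the trace of $1_{\{x<R\}}G(\sqrt{H_1})1_{\{x<R\}}$. The operator $G(\sqrt{H_1})$ is a superposition of the wave propagators $\cos(\tau\sqrt{H_1})$ with $|\tau|\le1$. By finite propagation speed, the trace is unchanged if $\scrD$ is replaced by $\scrD'=\scrD\cap\{x<R+2\}$. It is therefore at most $\sum_jG(\sqrt{\lambda_j(\scrD')})$.

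By (H) the boundary of $\scrD'$ has finite length, and its $r$-neighbourhood has area $O_R(r)$. For such a bounded domain the counting function is $\Area(\scrD')\lambda/4\pi+O(\sqrt\lambda\log\lambda)$; see \cite{NS}. Splitting the sum into intervals of length $h$ in $\sqrt\lambda$, and using the decay of $g$, we bound it by $O_R(kh+k\log k)=O_R(\Xi)$. This proves \eqref{local}. A diagonal argument in $R$ yields the leaking subsequence.

\section{Bouncing ball modes}\label{secModes}

Finally we identify individual eigenfunctions. Here we also allow {\em finite staircases}, which have at least one step and in which $f=0$ after the last step. Proposition \ref{key} and the lemmas above hold for these with the same proofs. We regard \eqref{psi} as a normalized function on $\scrD_t$.

\begin{thm}\label{thm3}
Let $\scrD$ be a finite staircase, or a staircase with $\inf\ell_j>0$. Fix $m$ and a step $i$ such that $d/\delta_i$ is irrational for the height $d$ of every other flat piece. Then for almost every $t$ there are a set of integers $n$ of upper density one, and $\eta_n\to0$, with the following property. The domain $\scrD_t$ has exactly one eigenvalue, counted with multiplicity, within distance $\eta_n$ of $n^2\mu_i+m^2\xi_i/t^2$, and its normalized eigenfunction $\varphi^{(n)}$ satisfies, for a suitable choice of sign,
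\[
\|\varphi^{(n)}-\psi_{i,m,n}\|\to0 .
\]
\end{thm}

\begin{remark}
The quarter stadium is a finite staircase with a single flat piece. Theorem \ref{thm3} thus strengthens the concentration result of Li and Zworski \cite[Theorem 1]{LZ} to convergence in norm, which they explicitly do not assert. For L-shaped polygons with incommensurable heights it yields, for almost every stretching, superscars of the kind predicted by Bogomolny and Schmit \cite{BS}.
\end{remark}

\section{Proof of Theorem \ref{thm3}}

Constants may now depend on $i$ and $m$. Put $\kappa=\pi n/\delta_i$ and $\xi=m^2\xi_i$. The endpoints of the $i$th step are proper. Let $F$ run over the other flat pieces, with lengths $\ell_F$ and heights $d_F$. We first claim that
\begin{equation}\label{sigma}
\sigma_n:=\sum_{F:\,\kappa d_F\ge1/2}\frac{\ell_F}{\sqrt{\Delta_F(\kappa^2)}}\to0\qquad\text{in density.}
\end{equation}
Put $\alpha_F=d_F/\delta_i$ and $D_F(n)=\dist(n\alpha_F,\ZZ)$. Since $\Delta_F(\kappa^2)\ge\kappa D_F(n)/d_F$, the term belonging to $F$ is at most
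\[
\ell_Fd_F\,(\kappa d_F)^{-1/2}D_F(n)^{-1/2}.
\]
By equidistribution each single term tends to zero in density. Consider the steps $F$ beyond the $J$th, where $J>i$. Discard all $n\le N$ for which $D_F(n)<\alpha_F/2$ for one of these $F$. There are at most $2N\sum\alpha_F$ such $n$. A step contributes only if $N\alpha_F\gg1$, and then the sum of $D_F(n)^{-1/2}$ over the remaining $n\le N$ is $O((N\alpha_F+1)/\alpha_F)=O(N)$. So on the remaining $n$ the mean contribution of these steps is $O(\sum\ell_Fd_F)$. Both $\sum\alpha_F$ and $\sum\ell_Fd_F$ tend to zero as $J\to\infty$, the former because $\inf\ell_j>0$. This proves \eqref{sigma}.

Let $\epsilon$ be small, and let $n$ be large with $\sigma_n\le\epsilon$. Then $\Delta_F(\kappa^2)\ge\ell_F^2/\epsilon^2$ if $\kappa d_F\ge1/2$, and $\Delta_F(\kappa^2)\ge\kappa^2$ otherwise. For $|\lambda-\kappa^2|\le2\xi+1$ we therefore have $\Delta_F(\lambda)\ge\Delta_F(\kappa^2)/2$ and $\Delta_F(\lambda)\ell_F^2\ge2$ for all $F$.

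Let $\Pi u$ be the $n$th transverse mode of $u$ in the $i$th step, extended by zero, and put
\[
Q(u)=\|u-\Pi u\|^2+L_{a_i}(u)^2 .
\]
We apply Lemma \ref{flat} to every $F$, and to the $i$th step with the $n$th mode removed; its other thresholds are at distance $\gg\kappa$ from $\lambda$. Together with \eqref{key2} and Lemma \ref{edge} this gives
\[
\sum_{j\in A}Q(u_j)\ll\epsilon+C_\epsilon\frac{\#A}\lambda\qquad(A\subset\scrC(\lambda)).
\]
Let $W_s=\{\lambda:|\lambda-\kappa^2-s\xi|\le\eta\}$. By \eqref{cov} and \eqref{count} there is an $\eta=\eta(\epsilon)\le\epsilon$ such that, for large $n$,
\[
\int_1^2\sum_{\lambda_j(s)\in W_s}Q(\varphi_j(s))\,ds\ll\epsilon .
\]
In view of Lemma \ref{conc}, outside a set of $s$ of measure $O(\sqrt\epsilon)$ the window $W_s$ contains an eigenvalue, and every normalized eigenfunction $\varphi$ with eigenvalue in $W_s$ has $Q(\varphi)\le\sqrt\epsilon$.

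For such a $\varphi$ write $\Pi\varphi=v(x)\sqrt{2/\delta_i}\,\sin\kappa y$. Then
\[
v''=-(\xi+O(\eta))v,\qquad v(a_i)=\sqrt{2/\delta_i}\,L_{a_i}(\varphi)=O(\epsilon^{1/4}),\qquad\|v\|^2=1-O(\sqrt\epsilon).
\]
Solving this equation, we find $\|\pm\varphi-\psi_{i,m,n}\|\ll\epsilon^{1/4}$. Two orthonormal functions cannot both have this property, so $W_s$ contains exactly one eigenvalue. Call $(n,s)$ {\em $\epsilon$-good} if these conclusions hold.

Take $\epsilon_r=16^{-r}$. By \eqref{sigma} we can choose $N_r$, with $N_{r-1}/N_r\to0$, such that the mean over $n\le N_r$ of the measure of $\{s:(n,s)\text{ is not $\epsilon_r$-good}\}$ is $O(4^{-r})$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $s$ and all large $r$, the pair $(n,s)$ is $\epsilon_r$-good for all but $2^{-r}N_r$ of the $n\in(N_{r-1},N_r]$. The union of these sets of $n$ has upper density one, and Theorem \ref{thm3} follows.

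\end{document}
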